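\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\sK}{\check{K}_2}
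\newcommand{\sP}{\check{P}_2}
\newcommand{\LR}{\frac{\ud \cP_\lambda}{\ud \cQ}}

\title{Cavity analysis of the log-likelihood ratio:\\ A short proof of optimal detection of planted matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wee and Mao showed that the log-likelihood ratio for detecting a planted matching in an \ER\ graph is governed, in the critical regimes, by the edge count or the signed wedge count. Their proof reorganizes a cluster expansion and requires the matching to cover a small fraction of the vertices. We give a short, elementary proof with the same error rates. Revealing the edges one at a time writes the likelihood ratio as a product, each factor of which is determined by the posterior probability that the next edge is planted. Two applications of the monomer-dimer recursion show that this probability is nearly an affine function of two degrees, and the theorem follows from a Taylor expansion of the logarithm. The argument treats both regimes at once, bounds the remainder in $L^1$, and allows the matching to cover any fixed fraction $c \in (0,1)$ of the vertices.
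\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{planted model} hides a combinatorial structure in a random graph, and the detection problem asks whether the presence of that structure can be inferred from the graph. The best possible test thresholds the likelihood ratio. This ratio is a sum over all possible positions of the structure, so finding the exact testing error calls for a tractable approximation of it. This paper concerns such an approximation for planted matchings.

\subsection{Planted matching}

Let $\cQ$ be the law of $G(n,q)$. Let $\cP_\lambda$ be the law of the union of $G(n,p)$ with a random matching $M$, chosen with probability proportional to $\lambda^{|M|}$, where $\lambda = 1/(\zeta n)$ for a constant $\zeta$. Suppose that the two models have the same average edge density and that $p$ is of order $1/\sqrt n$. The main theorem of Wee and Mao \cite{WM25} says that, for $A \sim \cQ$,
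\begin{equation}\label{eq:intro}
\log \LR(A) = -\frac{\tau^2}{2} - \tau \frac{\sP(A)}{\sqrt{\Var \sP(A)}} + O_\PP\Big(\frac{1}{\sqrt{nq}}\Big),
\qquad
\tau = \frac{1}{\sqrt{2n}\, q} \Big(\frac{2\EE|M|}{n}\Big)^2,
\end{equation}
where $\sP$ is the signed count of wedges, that is, of paths with two edges. (See Remark~\ref{rem:sign} for the sign of the second term.) They prove a companion statement for constant $p=q$, with edges in place of wedges. These expansions determine the limiting testing error and show that counting wedges or edges attains it.

The proofs in \cite{WM25} assume $\zeta \ge 60$ and $\zeta \ge 40$ respectively, and the authors expect that such restrictions can be removed. We prove both expansions for every $\zeta>0$. The proof consists of Section~\ref{sec:identities} and Appendices~\ref{app:cavity} and~\ref{app:llr}, and it quotes no result about matchings or random graphs.

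\subsection{Edge exposure and the cavity method}

Order the pairs of vertices and reveal the entries $A_e$ in turn. Let $\pi_e$ be the posterior probability that $e \in M$ just before $A_e$ is revealed, and let $\rho$ be the prior probability. In the setting of \eqref{eq:intro}, the chain rule reads
\begin{equation}\label{eq:intro-chain}
\LR(A) = \prod_e \Big( 1 + \frac{1-p}{q(1-q)} (\pi_e - \rho)(A_e - q) \Big).
\end{equation}
Every edge already seen at an endpoint of $e$ competes with $e$ for that endpoint, and so lowers $\pi_e$. Our key estimate quantifies this effect:
\begin{equation}\label{eq:intro-posterior}
\pi_e - \rho \approx -\frac{\rho^2}{q} S_e,
\end{equation}
where $S_e$ is the sum of $A_f-q$ over the earlier pairs $f$ that share a vertex with $e$. Now $\sum_e S_e (A_e-q)$ is exactly the signed wedge count. Hence, when $\log(1+z) \approx z - z^2/2$ is applied to \eqref{eq:intro-chain}, the linear terms give the random part of \eqref{eq:intro}, and the quadratic terms give the constant.

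We prove \eqref{eq:intro-posterior} by the \emph{cavity method}. The probability that a vertex $u$ is unmatched can be written in terms of the corresponding probabilities in the graph with $u$ deleted. Under $\cQ$, the latter are independent of the edges at $u$. All that is needed, therefore, is the second and fourth moment of a sum of independent variables.

\subsection{Related work}

\paragraph{Detection of planted matchings}
The model, the two expansions and their consequences for testing are due to Wee and Mao \cite{WM25}, and we know of no other proof of the expansions. For perfect matchings, the limit law of the likelihood ratio is implicit in work of Janson \cite{Jan94}, which uses orthogonal decompositions. Addario-Berry, Angel, Lugosi, R\'acz and Schramm \cite{AALRS26} locate the threshold $p \asymp n^{-1/2}$ for perfect matchings and spanning trees by a second moment argument, and Villani and Yang \cite{VY26} find the corresponding scale for hypergraph matchings. These two papers determine the order of the threshold, whereas \eqref{eq:intro} describes the likelihood ratio inside the critical window.

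\paragraph{Cavity method for matchings}
The recursion we use is classical and underlies the work of Heilmann and Lieb \cite{HL72}. Its use as a cavity equation on sparse graphs appears in \cite{ZM06,BN06}, and the limiting density of the matching on the complete graph can be found in \cite{ACM14}. Our treatment of the recursion is modeled on the resolvent proof of the semicircle law (see \cite{BS10}). There, too, one deletes a vertex, checks that a trace barely changes, and uses the stability of a quadratic equation.

\paragraph{Martingales and log-likelihood ratios}
Approximating conditional likelihood ratios by simpler martingale differences is a standard route to local asymptotic normality. The argument of Section~\ref{app:approx} is a quantitative form of this scheme, for which see Swensen \cite{Swe85}. Sequential exposure has also been combined with belief propagation by Liu, Mohanty, Schramm and Yang \cite{LMSY22}, in order to bound the distance between a random geometric graph and an \ER\ graph. Our contribution is the estimate \eqref{eq:intro-posterior} and the observation that it suffices for \eqref{eq:intro}.

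\subsection{Notation}

The letters $e,f$ denote pairs of vertices in $[n]=\{1,\dots,n\}$. We write $uv$ for $\{u,v\}$ and $V-u$ for $V\setminus\{u\}$. For a graph $A$ with edge indicators $A_e$, put $Y_e := A_e-q$. The signed edge and wedge counts are
\[
\sK(A) := \sum_e Y_e, \qquad \sP(A) := \sum_{\{e,f\} :\, |e\cap f|=1} Y_e Y_f .
\]
Moments of functions of $A$ are taken under $\cQ = G(n,q)$. The two counts are centered and uncorrelated, with variances $\binom n2 q(1-q)$ and $3\binom n3 q^2(1-q)^2$.

We write $O_r(a)$ for a random variable whose $L^r(\cQ)$ norm is $O(a)$. A plain $O(a)$ is a bound that holds for every $A$. By the Cauchy--Schwarz inequality, $O_4(a)\,O_4(b)=O_2(ab)$. Implicit constants depend only on the constants $\zeta$ and $K$ of Assumption~\ref{asmpt}, and $n$ is taken large in terms of these. Finally, $\Phi$ is the distribution function of $\cN(0,1)$.

\section{Main results for detecting a planted matching}

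\subsection{Problem formulation}

We use the model of \cite{WM25}.

\begin{definition}[The planted matching model]
Let $\lambda>0$ and $p\in(0,1)$. Draw a matching $M$ of the complete graph on $[n]$ from the monomer-dimer measure, that is, with probability proportional to $\lambda^{|M|}$. Given $M$, set $A_e=1$ for $e\in M$, and let the other $A_e$ be independent $\mathrm{Bernoulli}(p)$ variables. The law of $A$ is denoted by $\cP_\lambda$.
\end{definition}

\begin{problem}[Detection of a planted matching]
From one observation of $A$, decide between $A\sim\cQ = G(n,q)$ and $A\sim\cP_\lambda$.
\end{problem}

By symmetry, the probability that a given pair belongs to $M$, and the probability that it is an edge under $\cP_\lambda$, are respectively
\[
\rho := \frac{\EE|M|}{\binom n2} \le \frac{1}{n-1} \qquad\text{and}\qquad \bar p := p+(1-p)\rho .
\]
One assumption covers both regimes of interest.

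\begin{assumption}\label{asmpt}
For constants $\zeta>0$ and $K>1$,
\[
\lambda=\frac1{\zeta n}, \qquad \frac{1}{K\sqrt n}\le q\le 1-\frac1K, \qquad |\bar p-q|\le \frac{K\sqrt q}{n}.
\]
\end{assumption}

Define constants $x,c\in(0,1)$ by
\begin{equation}\label{eq:xc}
x := \frac{\sqrt{\zeta^2+4\zeta}-\zeta}{2}, \qquad c := 1-x, \qquad\text{so that}\qquad \frac1x = 1+\frac x\zeta \quad\text{and}\quad c=\frac{x^2}{\zeta}.
\end{equation}
Proposition~\ref{prop:posterior} shows that $2\EE|M|/n\to c$. As $\zeta$ ranges over $(0,\infty)$, the covered fraction $c$ ranges over all of $(0,1)$.

\subsection{The log-likelihood ratio and the optimal test}

Consider the statistic
\[
T(A) := \alpha \sK(A)-\beta \sP(A), \qquad\text{where}\qquad \alpha := \frac{\bar p-q}{q(1-q)}, \quad \beta := \frac{\rho^2}{q^2},
\]
and let $\sigma^2 := \Var T(A)$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asmpt}, there are constants $C$ and $n_0$, depending only on $\zeta$ and $K$, such that for all $n\ge n_0$,
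\[
\EE_{A\sim\cQ}\bigg| \log\LR(A) - T(A) + \frac{\sigma^2}{2} \bigg| \le \frac{C}{\sqrt{nq}} .
\]
\end{theorem}

\begin{corollary}\label{cor:testing}
Suppose in addition that $\sigma\to\sigma_*>0$. Then
\[
\log\LR(A) \overset{d}{\longrightarrow} \cN\Big(\pm\frac{\sigma_*^2}{2},\,\sigma_*^2\Big),
\]
with the plus sign under $\cP_\lambda$ and the minus sign under $\cQ$. The least possible sum of the two error probabilities satisfies $1-\TV(\cP_\lambda,\cQ)\to 2\Phi(-\sigma_*/2)$. This limit is attained by the test $\mathbf 1\{T'\ge\sigma_*^2/2\}$, for any statistic $T'$ such that $T'-T\to0$ in $\cQ$-probability.
\end{corollary}

The next two subsections specialize these statements to the regimes of \cite{WM25}. All the results of this section are proved in Appendix~\ref{app:llr}.

\subsection{Equal ambient edge density and the edge count}

The following is \cite[Theorem~2.7]{WM25} without the condition $\zeta\ge40$.

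\begin{theorem}\label{thm:ambient}
Let $p=q\in(0,1)$ and $\zeta>0$ be constants, and let $\lambda=1/(\zeta n)$. For $A\sim\cQ$,
\[
\log\LR(A) = -\frac{1-p}{p}\Big(\frac{\EE|M|}{n}\Big)^2 + \sqrt{\frac{2(1-p)}{p}}\,\frac{\EE|M|}{n}\,\frac{\sK(A)}{\sqrt{\Var\sK(A)}} + O_\PP\Big(\frac1{p\sqrt n}\Big).
\]
Moreover, Corollary~\ref{cor:testing} applies with $\sigma_* = c\sqrt{(1-p)/(2p)}$ and $T'=\sigma_*\sK/\sqrt{\Var\sK}$.
\end{theorem}

\subsection{Equal average edge density and the signed wedge count}

The following is \cite[Theorem~2.11]{WM25} without the condition $\zeta\ge60$.

\begin{theorem}\label{thm:average}
Let $\theta,\zeta>0$ be constants. Suppose that $\lambda=1/(\zeta n)$, $p\sqrt n\to\theta$, and $q=\bar p$. For $A\sim\cQ$,
\[
\log\LR(A) = -\frac{1}{4nq^2}\Big(\frac{2\EE|M|}{n}\Big)^4 - \frac{1}{\sqrt{2n}\,q}\Big(\frac{2\EE|M|}{n}\Big)^2\frac{\sP(A)}{\sqrt{\Var\sP(A)}} + O_\PP\Big(\frac1{\sqrt{nq}}\Big).
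\]
Moreover, Corollary~\ref{cor:testing} applies with $\sigma_* = c^2/(\sqrt2\,\theta)$ and $T'=-\sigma_*\sP/\sqrt{\Var\sP}$.
\end{theorem}

The final assertions of these two theorems recover the limit laws and optimal tests of \cite[Theorems~2.6, 2.8, 2.10 and~2.12]{WM25}.

\begin{remark}\label{rem:sign}
The wedge term is printed with a plus sign in \cite[Theorem~2.11]{WM25}. This is a misprint: the computation in \cite[Lemma~E.7]{WM25} gives a minus sign, and the test in that paper rejects the null hypothesis for small values of $\sP$.
\end{remark}

\section{Cavity method for planted matchings}

\subsection{Exact identities}\label{sec:identities}

Give each pair $f$ a weight $w_f\ge0$. For $V\subseteq[n]$, the weighted monomer-dimer model on $V$ picks a matching $M$ of the complete graph on $V$ with probability
\[
\frac{1}{Z_V}\prod_{f\in M}\lambda w_f ,
\]
where $Z_V$ is the normalizing sum. The empty matching shows that $Z_V\ge1$. Define
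\[
x_u^V := \frac{Z_{V-u}}{Z_V}\in(0,1], \qquad U_V := \sum_{u\in V}x_u^V .
\]
These are the probability that $u$ is unmatched and the expected number of unmatched vertices. The facts in the next lemma are standard (cf.\ \cite{HL72}).

\begin{lemma}\label{lem:recursion}
For distinct $u,v\in V$, the probability that $uv\in M$ is $\lambda w_{uv}\,x_u^V x_v^{V-u}$. For every $u \in V$,
\begin{equation}\label{eq:recursion}
\frac1{x_u^V} = 1+\lambda\sum_{v\in V-u}w_{uv}\,x_v^{V-u}
\qquad\text{and}\qquad |U_V-U_{V-u}|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The probability that $uv\in M$ is $r_v := \lambda w_{uv}Z_{V-u-v}/Z_V = \lambda w_{uv}\,x_u^V x_v^{V-u}$. Since $u$ is either unmatched or has exactly one partner, $x_u^V+\sum_v r_v=1$. Dividing by $x_u^V$ gives the identity in \eqref{eq:recursion}. Conditioning on the same alternatives gives
\[
U_V-U_{V-u} = x_u^V\cdot 1+\sum_{v\in V-u} r_v\,(U_{V-u-v}-U_{V-u}).
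\]
By induction on $|V|$, the right side is a convex combination of numbers in $[-1,1]$.
\end{proof}

Now fix any linear order on the pairs. Let $\pi_e$ be the conditional probability, in the planted model, that $e\in M$ given $(A_f)_{f<e}$. As $\cP_\lambda$ gives positive mass to every graph, $\pi_e$ is a well-defined function of $(A_f)_{f<e}$, and we may evaluate it at $A\sim\cQ$.

\begin{lemma}\label{lem:chain}
For every graph $A$,
\begin{equation}\label{eq:chain}
\LR(A)=\prod_e(1+h_eY_e), \qquad\text{where}\qquad h_e := \frac{p+(1-p)\pi_e-q}{q(1-q)} .
\end{equation}
For $e=uv$, we have $\pi_e=\lambda\,x_u^{[n]}x_v^{[n]-u}$, where the right side is computed with the weights
\begin{equation}\label{eq:weights}
w_f = A_f/p \quad\text{for } f<e, \qquad w_f=1 \quad\text{for } f\ge e .
\end{equation}
\end{lemma}

\begin{proof}
Given $(A_f)_{f<e}$, the probability that $A_e=1$ is $p_e:=p+(1-p)\pi_e$ under $\cP_\lambda$, and $q$ under $\cQ$. The factor $1+h_eY_e$ equals $p_e/q$ if $A_e=1$, and $(1-p_e)/(1-q)$ if $A_e=0$. This proves \eqref{eq:chain}.

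Given $M$, the probability of observing $(A_f)_{f<e}$ is $\prod_{f<e}p^{A_f}(1-p)^{1-A_f}\cdot\prod_{f\in M}w_f$. The first product does not involve $M$. By Bayes' rule, the posterior law of $M$ is therefore the monomer-dimer model on $[n]$ with weights \eqref{eq:weights}. Apply Lemma~\ref{lem:recursion}, noting that $w_e=1$.
\end{proof}

\subsection{Posterior probability of an edge}

Let $d:=np$. Assumption~\ref{asmpt} and the bound $\rho\le1/(n-1)$ imply
\begin{equation}\label{eq:scales}
|p-q|=O(1/n), \qquad nq=d+O(1), \qquad d\le n=O(d^2).
\end{equation}
Let
\[
S_e := \sum_{f<e :\, |e\cap f|=1}Y_f
\]
be the sum of the centered degrees of the endpoints of $e$ among the pairs revealed before $e$. Here is the precise form of \eqref{eq:intro-posterior}, proved in Appendix~\ref{app:cavity}.

\begin{proposition}\label{prop:posterior}
Under Assumption~\ref{asmpt}, we have $n\rho=c+O(1/d)$ and, uniformly in $e$,
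\[
\pi_e=\rho-\frac{c^2}{nd}\,S_e+O_2\Big(\frac1{nd}\Big).
\]
\end{proposition}

\subsection{Comparison to the cluster expansion}

Two difficulties in \cite{WM25} do not arise in this approach.
\begin{itemize}
\item The pieces of the cluster expansion contain terms of order $1/q$ that must cancel. The surviving constant is identified through identities between Ursell functions of trees with up to two repeated edges. In \eqref{eq:chain}, every factor already has conditional mean one under $\cQ$. No diverging term appears, and the constant comes from the quadratic variation of a martingale.

\item The cluster expansion converges only when $\lambda n$ is small. We use instead that the recursion \eqref{eq:recursion} is decreasing: raising the $x_v^{V-u}$ lowers $x_u^V$. An error common to all vertices is thus never amplified, whatever the value of $\zeta$; see \eqref{eq:stability}.
\end{itemize}

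\section{Concluding remarks and future directions}

The expansion of the log-likelihood ratio has been reduced to a first-order estimate of one posterior probability. The reduction uses little about matchings, so it may apply to other planted structures for which an analogue of Proposition~\ref{prop:posterior} can be proved.

Our constants depend on $\zeta$, and we make no claim about the range $\lambda n\to\infty$. For perfect matchings ($\lambda=\infty$), the limit laws are deduced in \cite{WM25} from \cite{Jan94}, without an error rate. In that case no vertex is unmatched, and a cavity proof would need a replacement for the variables $x_u^V$.

\appendix

\section{Proofs for the cavity method}\label{app:cavity}

Throughout this section, Assumption~\ref{asmpt} holds and $A\sim\cQ$. Let $J$ be a fixed set of at most $2n$ pairs, and let $(a_f)_{f\in J}$ be a random vector with entries in $[-1,1]$ that is independent of $(Y_f)_{f\in J}$. Since $\EE Y_f=0$ and $\EE Y_f^4\le\EE Y_f^2\le q$, expanding the powers gives
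\begin{equation}\label{eq:moments}
\EE\Big(\sum_{f\in J}a_fY_f\Big)^2\le q\sum_{f\in J}\EE a_f^2,
\qquad
\EE\Big(\sum_{f\in J}a_fY_f\Big)^4\le 2nq+3(2nq)^2=O(d^2).
\end{equation}
In particular, $S_e=O_4(\sqrt d)$.

Fix a pair $e$ and use the weights \eqref{eq:weights}. For $u\in V$, write $\sum'_v$ for a sum over those $v\in V-u$ with $uv<e$, and let $D_u^V:=\sum'_v Y_{uv}$.

\begin{lemma}\label{lem:cavity}
Uniformly in $e$, $V\subseteq[n]$, and $u\in V$,
\begin{alignat}{2}
x_u^V &= x+O_4(d^{-1/2}) &\qquad&\text{if } |V|\ge n-2, \label{eq:order0}\\
x_u^V &= x-\frac{cx}{d}D_u^V+O_2(d^{-1}) &&\text{if } |V|\ge n-1. \label{eq:order1}
\end{alignat}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:posterior}]
Let $e=uv$, and write $x_u^{[n]}=x+a$ and $x_v^{[n]-u}=x+b$. By Lemma~\ref{lem:chain}, $\pi_e=\lambda(x^2+x(a+b)+ab)$. By \eqref{eq:order0}, $ab=O_2(1/d)$. Apply \eqref{eq:order1} to $a$ and $b$. Since $D_u^{[n]}+D_v^{[n]-u}=S_e$ and $\lambda x^2=c/n$, we obtain
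\[
\pi_e=\frac cn-\frac{c^2}{nd}\,S_e+O_2\Big(\frac1{nd}\Big).
\]
For the first pair in the order, $\pi_e=\rho$ and $S_e=0$. Hence $\rho=c/n+O(1/(nd))$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cavity}]
Fix $V$ with $|V|\ge n-2$, and abbreviate $x_u=x_u^V$ and $D_u=D_u^V$.

\smallskip\noindent
\underline{Step 1: Stability.}
Define $\eps_u$ by $1/x_u=1+\lambda U_V+\eps_u$. By the identity in \eqref{eq:recursion},
\[
\eps_u=\lambda\sum_{v\in V-u}(w_{uv}-1)\,x_v^{V-u}+\lambda(U_{V-u}-U_V).
\]
Here $w_{uv}-1$ equals $(Y_{uv}+q-p)/p$ if $uv<e$, and zero otherwise. Using $\lambda/p=1/(\zeta d)$, the inequality in \eqref{eq:recursion}, and \eqref{eq:scales}, we get
\begin{equation}\label{eq:eps}
\eps_u=\frac1{\zeta d}\sideset{}{'}\sum_v Y_{uv}\,x_v^{V-u}+O(1/d).
\end{equation}
The coefficients $x_v^{V-u}$ depend only on pairs not containing $u$. They are therefore jointly independent of $(Y_{uv})_v$, and \eqref{eq:moments} applies to this sum.

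Let $g:=\lambda(U_V-nx)$. By \eqref{eq:xc}, $1/x=1+\lambda nx$. Thus $1/x_u-1/x=g+\eps_u$, that is,
\begin{equation}\label{eq:difference}
x-x_u=x\,x_u\,(g+\eps_u).
\end{equation}
Sum over $u\in V$. The left side becomes $|V|x-U_V=-g/\lambda-(n-|V|)x$, so
\[
-(1+\lambda xU_V)\,g=\lambda x\Big(n-|V|+\sum_{u\in V}x_u\eps_u\Big).
\]
As $1+\lambda xU_V\ge1$, it follows that
\begin{equation}\label{eq:stability}
|g|\le\frac1{\zeta n}\Big(2+\Big|\sum_{u\in V}x_u\eps_u\Big|\Big).
\end{equation}

\smallskip\noindent
\underline{Step 2: Proof of \eqref{eq:order0}.}
By \eqref{eq:eps} and the fourth moment bound in \eqref{eq:moments}, $\eps_u=O_4(d^{-1/2})$. Since $0<x_u\le1$, \eqref{eq:stability} and the triangle inequality give $g=O_4(d^{-1/2})$. Now \eqref{eq:difference} gives \eqref{eq:order0}.

\smallskip\noindent
\underline{Step 3: Proof of \eqref{eq:order1}.}
Let $|V|\ge n-1$, so that \eqref{eq:order0} applies to each set $V-u$. By the second moment bound in \eqref{eq:moments},
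\[
\EE\Big(\sideset{}{'}\sum_v Y_{uv}\,(x_v^{V-u}-x)\Big)^2=O(nq/d)=O(1).
\]
Hence \eqref{eq:eps} becomes $\eps_u=xD_u/(\zeta d)+O_2(1/d)$. By Step~2, $(x_u-x)\eps_u=O_2(1/d)$. Since $x^2/\zeta=c$, we conclude that
\begin{equation}\label{eq:xeps}
x_u\eps_u=\frac cd\,D_u+O_2(1/d).
\end{equation}
The sum $\sum_{u\in V}D_u$ is twice a sum of at most $\binom n2$ distinct variables $Y_f$, so it is $O_2(n)$. Substituting \eqref{eq:xeps} into \eqref{eq:stability} therefore gives $g=O_2(1/d)$. Substituting this bound and \eqref{eq:xeps} into \eqref{eq:difference} gives \eqref{eq:order1}.
\end{proof}

\section{Analysis of the log-likelihood ratio}\label{app:llr}

\subsection{Approximation of the log-likelihood ratio}\label{app:approx}

Let Assumption~\ref{asmpt} hold and let $A\sim\cQ$. We compare the exact increments in \eqref{eq:chain} with explicit ones:
\[
\eta_e:=h_eY_e, \qquad \xi_e:=(\alpha-\beta S_e)Y_e .
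\]
Both are martingale difference sequences, because $h_e$ and $S_e$ are functions of $(A_f)_{f<e}$. Counting each wedge at its later edge gives $\sum_e\xi_e=T$, and consequently $\EE\sum_e\xi_e^2=\sigma^2$. Lemma~\ref{lem:chain} gives $0\le\pi_e\le\lambda$, so by \eqref{eq:scales},
\begin{equation}\label{eq:small}
\max_e|\eta_e|=O(1/d) \qquad\text{for every } A.
\end{equation}
The following two estimates are proved in Sections~\ref{app:fluct} and~\ref{app:mean}.

\begin{proposition}\label{prop:fluct}
We have $\EE\sum_e(\eta_e-\xi_e)^2=O(1/d)$.
\end{proposition}

\begin{proposition}\label{prop:mean}
We have $\sigma^2=O(1)$ and $\Var\sum_e\xi_e^2=O(1/d)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Martingale differences are orthogonal, so Proposition~\ref{prop:fluct} gives
\begin{equation}\label{eq:linear}
\sum_e\eta_e=T+O_2(d^{-1/2}).
\end{equation}
The two propositions imply $\EE\sum_e(\eta_e+\xi_e)^2=O(1)$. By the Cauchy--Schwarz inequality,
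\[
\EE\sum_e|\eta_e^2-\xi_e^2|\le\Big(\EE\sum_e(\eta_e-\xi_e)^2\Big)^{1/2}\Big(\EE\sum_e(\eta_e+\xi_e)^2\Big)^{1/2}=O(d^{-1/2}).
\]
Together with Proposition~\ref{prop:mean}, this yields
\begin{equation}\label{eq:quadratic}
\sum_e\eta_e^2=\sigma^2+O_1(d^{-1/2}).
\end{equation}
Finally, $|\log(1+z)-z+z^2/2|\le|z|^3$ for $|z|\le1/2$. By \eqref{eq:chain} and \eqref{eq:small}--\eqref{eq:quadratic},
\[
\log\LR(A)=\sum_e\eta_e-\Big(\frac12+O(1/d)\Big)\sum_e\eta_e^2=T-\frac{\sigma^2}2+O_1(d^{-1/2}).
\]
This is the claim, since $d=nq+O(1)$.
\end{proof}

\subsection{Fluctuation part}\label{app:fluct}

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
By the definitions of $h_e$ and $\alpha$, and by Proposition~\ref{prop:posterior},
\[
h_e=\alpha+\frac{1-p}{q(1-q)}(\pi_e-\rho)=\alpha-\frac{1-p}{1-q}\cdot\frac{c^2}{nqd}\,S_e+O_2(d^{-2}).
\]
By \eqref{eq:scales} and $n\rho=c+O(1/d)$, both $\frac{1-p}{1-q}\cdot\frac{c^2}{nqd}$ and $\beta=(n\rho)^2/(nq)^2$ equal $c^2/d^2+O(d^{-3})$. As $S_e=O_2(\sqrt d)$, we obtain $h_e=\alpha-\beta S_e+O_2(d^{-2})$. The variable $Y_e$ is independent of $(h_e,S_e)$ and has variance at most $q$. Hence
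\[
\EE\sum_e(\eta_e-\xi_e)^2=O\Big(\frac{n^2q}{d^4}\Big)=O\Big(\frac n{d^3}\Big)=O\Big(\frac1d\Big),
\]
where the last step uses $n=O(d^2)$.
\end{proof}

\subsection{Mean part}\label{app:mean}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Put $s:=1/(n\sqrt q)$. Assumption~\ref{asmpt} gives $\alpha=O(s)$, and \eqref{eq:scales} gives $\beta=O(d^{-2})=O(s/\sqrt d)$. Thus $\alpha-\beta S_e=O_4(s)$. Since $Y_e$ is independent of $S_e$,
\[
\EE\xi_e^2=O(qs^2)=O(n^{-2}), \qquad \EE\xi_e^4=O(qs^4)=O\Big(\frac1{n^3d}\Big).
\]
The first bound shows that $\sigma^2=O(1)$. It remains to bound $\sum_{e,f}\Cov(\xi_e^2,\xi_f^2)$. There are $O(n^3)$ terms with $e\cap f\ne\emptyset$. By the second bound and the Cauchy--Schwarz inequality, they contribute $O(1/d)$.

Suppose that $e\cap f=\emptyset$, and let $B$ be the sum of the terms common to $S_e$ and $S_f$. Each such term corresponds to a pair joining $e$ to $f$, so $|B|\le4$. The variables $Y_e$, $Y_f$, $B$, $S_e-B$, and $S_f-B$ are centered and independent. Given $B$, the variables $\xi_e^2$ and $\xi_f^2$ are therefore independent, and each has conditional mean $q(1-q)(\alpha-\beta B)^2$ plus a constant. It follows that
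\[
\Cov(\xi_e^2,\xi_f^2)=q^2(1-q)^2\Var\big[(\alpha-\beta B)^2\big]\le q^2\big(8|\alpha|\beta+16\beta^2\big)^2=O\Big(\frac{q^2s^4}{d}\Big)=O\Big(\frac1{n^4d}\Big).
\]
There are at most $n^4$ such terms, so they also contribute $O(1/d)$.
\end{proof}

\subsection{The two regimes and the testing error}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Here $q$ is constant and $\bar p-q=(1-p)\rho=O(1/n)$, so Assumption~\ref{asmpt} holds, with $\alpha=\rho/p$. We have
\[
\alpha\sqrt{\Var\sK}=\sqrt{\frac{2(1-p)}p}\,\frac{\EE|M|}{n}+O(1/n),
\qquad \Var(\beta\sP)=O(1/n).
\]
Thus $T=\alpha\sK+O_2(n^{-1/2})$ and $\sigma^2=\frac{2(1-p)}p(\EE|M|/n)^2+O(1/n)$. The expansion follows from Theorem~\ref{thm:main} and Markov's inequality. The last assertion follows because $2\EE|M|/n=(n-1)\rho\to c$ by Proposition~\ref{prop:posterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Here $q=\bar p$ and $q\sqrt n\to\theta$, so Assumption~\ref{asmpt} holds for large $n$, with $\alpha=0$. Thus $T=-\sigma\sP/\sqrt{\Var\sP}$, where
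\[
\sigma=\frac{\rho^2(1-q)}{q}\sqrt{3\binom n3}=\frac1{\sqrt{2n}\,q}\Big(\frac{2\EE|M|}{n}\Big)^2+O(n^{-1/2}).
\]
Since $n^{-1/2}\le(nq)^{-1/2}$, the expansion follows from Theorem~\ref{thm:main} and Markov's inequality. The last assertion again follows from $2\EE|M|/n\to c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:testing}]
We use two classical results.
\begin{itemize}
\item \emph{Martingale central limit theorem} \cite[Theorem~2.3]{McL74}. Suppose the entries in the $n$th row of a martingale difference array are bounded in absolute value by a constant that tends to zero, and the sum of their squares tends in probability to $\sigma_*^2>0$. Then the row sums converge in law to $\cN(0,\sigma_*^2)$.

\item \emph{Le Cam's lemmas} \cite[Examples~6.5 and~6.7]{vdV98}. If a log-likelihood ratio converges in law to $\cN(-\sigma_*^2/2,\sigma_*^2)$ under the null, then the two sequences of laws are mutually contiguous, and it converges in law to $\cN(\sigma_*^2/2,\sigma_*^2)$ under the alternative.
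\end{itemize}
By \eqref{eq:small} and \eqref{eq:quadratic}, the first result applies to $(\eta_e)$. Then \eqref{eq:linear} and Theorem~\ref{thm:main} give the limit law under $\cQ$, and the second result gives it under $\cP_\lambda$.

The sum of the two error probabilities is minimized by the test $\mathbf 1\{\log\LR\ge0\}$, and its minimum is $1-\TV(\cP_\lambda,\cQ)$. By the limit laws, each error probability of this test tends to $\Phi(-\sigma_*/2)$. Finally, $T'-\sigma_*^2/2-\log\LR$ tends to zero in probability under $\cQ$, and hence under $\cP_\lambda$ by contiguity. So the test $\mathbf 1\{T'\ge\sigma_*^2/2\}$ has the same limiting errors.
\end{proof}

\end{document}
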